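\documentclass[11pt]{article}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[titletoc,title]{appendix}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\icap}{\operatorname{Cap}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\bH}{\mathbf H}
\newcommand{\tH}{\widetilde{\mathbf H}}

\title{One Minnaert Frequency Determines the Acoustic Background}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A small gas bubble placed near an acoustic medium resonates at a shifted frequency. We prove that this shift determines the medium. The bubble has a fixed size and stays outside the medium. The only datum is the real part of its Minnaert resonance, for positions in an arbitrarily small open set. The density and the bulk modulus are bounded and measurable, and their contrast need not be small.
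\begin{enumerate}
\item If the bubble is also turned about one axis, a nonconstant Minnaert frequency determines the exterior Green function of the medium at \emph{all} frequencies. This holds for all small sizes outside a countable set, and for a dense class of shapes containing ellipsoids arbitrarily close to a sphere. Both coefficients are then unique for $W^{2,\infty}$ densities and for two-phase media.
\item Without rotation, and for every shape including the sphere, the frequency determines the bulk modulus of a medium of constant density, under two explicit generic conditions. Here one real function of three variables determines another.
\end{enumerate}
The proofs continue the resonance analytically to negative distances between the bubble and the medium, where the successive echoes can be separated exactly.
\end{abstract}

\textbf{Keywords}: Minnaert resonances; inverse resonance problem; near-field imaging; global uniqueness; analytic continuation.

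\section{Introduction}

A gas bubble in a liquid resonates at a wavelength much larger than its diameter \cite{Minnaert}. In a homogeneous liquid the leading term of this Minnaert frequency is given by the capacitance of the bubble; see \cite{AFGLZ,MPS,LS}. The frequency also depends on what lies nearby. Diao, Li and Sini \cite{DLS} proved that close to a material interface the Newtonian capacitance must be replaced by a two-phase one, and followed this change up to contact. Bouchet et al.\ \cite{Bouchet} turned the same effect into a microscope, by scanning one caged cubic bubble over a sample.

The question behind such an experiment is how much of the sample is encoded in the shift. The data look poor. Each placement of the bubble gives one real number, and all these numbers come from one narrow frequency band. The bubble is both source and receiver, as in the point-source backscattering problem \cite{RU}. Finally, the shift is a nonlinear function of the response of the sample, since the sound travels back and forth infinitely often.

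Bubbles have been used for inversion as contrast agents. In \cite{DGS,SS} a bubble is injected at the point where the coefficients are sought, and in \cite{AS} a cloud of droplets fills the body. The resulting formulas are asymptotic in the size of the agents. Closest to our problem is the work of Ammari, Ruiz, Yu and Zhang \cite{ARYZ} and of Ammari, Choi and Yu \cite{ACY} on plasmonic sensing. In a two-dimensional quasi-static model, they expand the shifts of the resonances of a known particle in polarization tensors or Fourier coefficients of a nearby target, and use the expansions for reconstruction. These works do not address uniqueness for a three-dimensional medium from the exact resonance of a fixed probe. That is the subject of this paper.

Theorem \ref{th:rot} concerns a nonspherical bubble that is translated in an open set and turned about one axis. Its Minnaert frequency, unless constant, determines the exterior Green function at every frequency. Thus one narrow-band measurement contains all that any exterior acoustic experiment can reveal. Theorem \ref{th:trans} concerns a bubble of any shape that is only translated, and recovers a bounded measurable sound speed. Neither theorem involves a limit in the size of the bubble. The size need only lie below a threshold that depends on a priori bounds.

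The proofs start from a scalar equation for the resonance. We obtain it by splitting off the constant mode in the bubble, as in \cite{DLS}, where the device is credited to \cite{FA}. If the bubble is at distance $R$, the equation depends on $R$ through $s=1/R$ and $w=R^{-2}e^{2izR}$. It is holomorphic in $s$, as in the Atkinson--Wilcox expansion \cite{Wilcox}. Because $\Im z<0$, the variable $w$ grows along the positive $R$-axis. We therefore pass around the medium in the complex $R$-plane and let $R\to-\infty$. There $w$ is exponentially small and oscillates. It follows that the measured frequency determines the resonance as a function of two \emph{independent} variables $w$ and $s$. Varying $w$ moves the resonance in the complex plane, and this is the source of the broadband information. The first theorem then follows from a completeness property of the translated and rotated resonant states. For the second we continue an eigenvalue to zero frequency. There we meet a nonlinear version of Lavrentiev's low-frequency equation \cite{Lav}.

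Our results are qualitative, and we prove no stability estimate. The bubble lies in the unbounded phase, whereas in \cite{DLS} it lies in the bounded one. We do not know whether a spherical bubble determines a general variable density.

Section \ref{sec:set} gives the setting and the theorems. Section \ref{sec:char} derives the scalar equation and carries out the continuation. The theorems are proved in Sections \ref{sec:rot} and \ref{sec:trans}. The appendices treat the admissible shapes and the completeness property.

\section{Setting and main results}\label{sec:set}

\subsection{Geometric and material setting}

Let $\Omega\subset\R^3$ be a bounded Lipschitz domain whose exterior $\Omega^e=\R^3\setminus\overline\Omega$ is connected. Fix $a$ with $\overline\Omega\subset B_a:=\{|y|<a\}$. A \emph{medium} is a pair $(\rho,k)$ of measurable functions, bounded above and below by positive constants and equal to $1$ in $\Omega^e$. The pressure satisfies
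\begin{equation}\label{eq:pde}
\nabla\cdot(\rho^{-1}\nabla u)+z^2k^{-1}u=0 .
\end{equation}
Put $\Phi_z(y)=e^{iz|y|}/(4\pi|y|)$. A function is \emph{outgoing} if it agrees near infinity with $\Phi_z*g$ for some compactly supported $g$. A number $z\ne0$ is a \emph{resonance} if \eqref{eq:pde} has a nonzero outgoing solution; compare \cite[Theorem 4.9]{DZ}. All pairings $\langle\cdot,\cdot\rangle$ are bilinear.

We identify $H^1(\Omega)'$ with the elements of $H^{-1}(\R^3)$ supported in $\overline\Omega$, and set
\[
\langle V(z)u,v\rangle=\int_\Omega\big((\rho^{-1}-1)\nabla u\cdot\nabla v-z^2(k^{-1}-1)uv\big),
\qquad \mathcal N(z)f=(\Phi_z*f)|_\Omega .
\]
The operator $I+\mathcal NV$ on $H^1(\Omega)$ is invertible for $z\in i[0,\infty)$ by the Lax--Milgram lemma. It differs from its value at $z=i$ by a compact operator. Hence
\begin{equation}\label{eq:T}
T(z)=-V(z)\big(I+\mathcal N(z)V(z)\big)^{-1}:H^1(\Omega)\to H^1(\Omega)'
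\end{equation}
is symmetric and meromorphic in $\C$. For $y,y'\in\Omega^e$ the outgoing Green function is $\Phi_z(y-y')+H(y,y';z)$, where
\[
H(y,y';z)=\langle T(z)\Phi_z(\cdot-y'),\Phi_z(\cdot-y)\rangle .
\]
The function $H$ determines the backscattering amplitude, which we normalize as
\[
A(\theta,z)=\langle T(z)e^{-iz\theta\cdot p},e^{-iz\theta\cdot p}\rangle,\qquad\theta\in\mathbb S^2 .
\]
Here $p$ is the variable in $\Omega$. Since $V(z)1=-z^2(k^{-1}-1)$, we have
\begin{equation}\label{eq:low}
A(\theta,z)=z^2\Big(\int_\Omega(k^{-1}-1)-\langle T(0)(\theta\cdot p),\theta\cdot p\rangle\Big)+O(z^3),\qquad z\to0 .
\end{equation}

Let $B$ be a bounded connected $C^2$ domain with connected exterior, and let $Q_t$ be the rotation by the angle $t$ about the third axis. The bubble occupies
\[
D=x+\eps Q_tB\Subset\Omega^e .
\]
As in \cite{DLS}, its density is $\bar\rho_b\eps^2$ and its bulk modulus is $\bar k_b\eps^2$, with known constants $\bar\rho_b,\bar k_b>0$. Let $\mu$ be the equilibrium density of $B$, so that $\int_{\partial B}\Phi_0(Y-Y')\mu(Y')\dd S(Y')=1$ on $\partial B$. Put
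\[
\icap(B)=\langle\mu,1\rangle,\qquad\omega=\big(\bar k_b\icap(B)/|B|\big)^{1/2}.
\]

\subsection{Admissible media and shapes}

For $M>1$, let $\mathcal C_M$ be the class of media such that
\[
M^{-1}\le\rho,k\le M,\qquad\big\|\big(I+\mathcal N(\omega)V(\omega)\big)^{-1}\big\|\le M .
\]
Every medium for which $\omega$ is not a resonance belongs to some $\mathcal C_M$.

\begin{remark}\label{re:class}\rm
If $\rho$ has a bounded Lipschitz constant, in particular if $\rho=1$, the second bound follows from the first with a larger $M$. Indeed, any sequence of such media has a subsequence along which $\rho^{-1}$ converges uniformly and $k^{-1}$ converges weakly-$*$. Then $\mathcal NV$ converges in norm. The limit medium has no resonance at $\omega$, by Rellich's lemma and unique continuation.
\end{remark}

We call $B$ \emph{admissible} if, for every even $n\ge2$,
\[
I_n(B):=\iint_{\partial B\times\partial B}\big((Y_1-Y_1')+i(Y_2-Y_2')\big)^n\mu(Y)\mu(Y')\dd S\dd S\ne0 .
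\]
A ball is not admissible, but an arbitrarily small deformation of it is.

\begin{proposition}\label{pr:shape}
\begin{enumerate}[(a)]
\item An ellipsoid is admissible if and only if its projection on the $(Y_1,Y_2)$-plane is not a disc.
\item For every $B$, the domain $\operatorname{diag}(\lambda,1,1)B$ is admissible for all but countably many $\lambda>0$.
\end{enumerate}
\end{proposition}

The proof is in Appendix \ref{app:shape}.

\subsection{Main theorems}

Fix a nonempty open set $U\Subset\Omega^e$.

\begin{proposition}\label{pr:exist}
There are $r_0,\eps_0>0$, depending only on $\Omega,M,U,B,\bar\rho_b,\bar k_b$, with the following property. For $0<\eps<\eps_0$, $x\in U$ and $t\in\R$, every medium in $\mathcal C_M$, with the bubble inserted, has exactly one resonance $z(x,t)$ in the disc $|z-\omega|<r_0$. This resonance is real analytic in $(x,t)$.
\end{proposition}

We call $\Re z(x,t)$ the \emph{Minnaert frequency}. For the homogeneous medium, $z(x,t)$ is a constant $z_*$ with $\Im z_*<0<\Re z_*$. Below, $\eps_0$ may be decreased, with the same dependence. An index $j=1,2$ marks the quantities belonging to a medium $(\rho_j,k_j)$.

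\begin{theorem}\label{th:rot}
Let $B$ be admissible. There is a countable set $\mathcal E$, depending only on $B,\bar\rho_b,\bar k_b$, such that the following holds for each $\eps\in(0,\eps_0)\setminus\mathcal E$. Suppose that two media in $\mathcal C_M$ satisfy
\[
\Re z_1(x,t)=\Re z_2(x,t)\qquad\text{for all }(x,t)\in U\times J,
\]
where $J$ is a nonempty open interval.
\begin{enumerate}[(a)]
\item We have $H_1(\cdot,\cdot;z_*)=H_2(\cdot,\cdot;z_*)$ on $\Omega^e\times\Omega^e$.
\item If the common frequency is not constant on $U\times J$, then $H_1=H_2$ on $\Omega^e\times\Omega^e$ as meromorphic functions of $z\in\C$.
\item If $\rho_1,\rho_2\in W^{2,\infty}(\R^3)$, then $\rho_1=\rho_2$ and $k_1=k_2$ almost everywhere.
\item The same conclusion holds if the common frequency is not constant and both media have two phases. This means that $\rho_j,k_j$ are constant in a connected $C^2$ domain $\Omega_j\subset\Omega$ with connected exterior, and equal to $1$ outside it.
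\end{enumerate}
\end{theorem}

Part (d) recovers the interface and both material constants in the model of \cite{DLS}. The next theorem needs no rotation and no exceptional set of sizes.

\begin{theorem}\label{th:trans}
Let $B$ be arbitrary, for instance a ball, and let $0<\eps<\eps_0$. Suppose that two media in $\mathcal C_M$ satisfy
\[
\Re z_1(x,0)=\Re z_2(x,0)\qquad\text{for all }x\in U,
\]
and that $A_1(\cdot,z_*)$ does not vanish identically on $\mathbb S^2$.
\begin{enumerate}[(a)]
\item We have $A_1=A_2$ for all directions and all frequencies.
\item If $\rho_1=\rho_2=1$ and $\int_\Omega(k_1^{-1}-1)\ne0$, then $k_1=k_2$ almost everywhere.
\end{enumerate}
\end{theorem}

\begin{remark}\rm
\begin{enumerate}[(i)]
\item Both theorems hold, with the same proofs, if the frequency $\Re z$ is replaced by the damping rate $-\Im z$.
\item The two conditions in Theorem \ref{th:trans} concern only the first medium. For $\rho=1$ and a fixed bubble, they hold on an $L^\infty$-open dense subset of any class $\{M_0^{-1}\le k\le M_0\}$, $M_0>1$, contained in $\mathcal C_M$. Indeed, both quantities are continuous in $k$ and analytic along segments in $k^{-1}$. Both are nonzero for a weak contrast of one sign on a small ball.
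\item In Theorem \ref{th:rot} an arbitrarily short arc of one trajectory suffices. Take $t=\tau$ and $x=x_0+r(\sin\sqrt2\tau,\sin\sqrt3\tau,\sin\sqrt5\tau)\in U$. The frequency is analytic in $\tau\in\R$, and the trajectory is dense in the product of a cube and a circle.
\end{enumerate}
\end{remark}

\section{Characterization of the Minnaert resonance}\label{sec:char}

\subsection{The bubble alone}

\begin{lemma}\label{le:bubble}
There are $\eps_1>0$ and functions $F$, $\varphi$, $\mathcal T'$ of $(\eps,z)$, holomorphic near $\{|\eps|\le\eps_1,\ |z|\le2\omega\}$. Their values are respectively numbers, elements of $H^{-1/2}(\partial B)$, and symmetric operators $H^{1/2}(\partial B)\to H^{-1/2}(\partial B)$. They satisfy
\begin{equation}\label{eq:F}
F=\icap(B)-\frac{|B|}{\bar k_b}z^2-\frac{i\eps z}{4\pi}\icap(B)^2+O(\eps^2),\qquad\varphi=\mu+O(\eps),
\end{equation}
and have the following property for $0<\eps\le\eps_1$. Let $u^i$ solve $(\Delta+z^2)u^i=0$ near $\overline D$, and put $f(Y)=u^i(x+\eps Q_tY)$. The outgoing fields $u^s$ scattered by the bubble alone correspond bijectively to the solutions $\alpha\in\C$ of
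\[
F\alpha=\langle\varphi,f\rangle .
\]
The number $\alpha$ is the mean of $u^i+u^s$ over $D$, and outside $D$
\[
u^s(y)=\eps\int_{\partial B}\Phi_z(y-x-\eps Q_tY)\sigma(Y)\dd S(Y),\qquad\sigma=\alpha\varphi+\mathcal T'f .
\]
\end{lemma}

\begin{proof}
Let $S$ be the single-layer operator on $\partial B$ with kernel $\Phi_{\eps z}$. It is invertible for small $|\eps z|$. Let $\mathcal D$ be the outgoing exterior Dirichlet-to-Neumann map at the wave number $\eps z$. By the jump relation, the interior map is $\mathcal D+S^{-1}$.

Let $u\in H^1(B)$ be the total field in the variable $Y$. Outside $B$ the scattered field is the single-layer potential of $\sigma=S^{-1}(u-f)$. The exterior normal derivative of the total field is $\mathcal Du+S^{-1}f$. So the transmission problem is equivalent to
\[
\mathfrak t(u,v):=\frac1{\bar\rho_b\eps^2}\int_B\nabla u\cdot\nabla v-\frac{z^2}{\bar k_b}\int_Buv-\langle\mathcal Du,v\rangle=\langle S^{-1}f,v\rangle,\qquad v\in H^1(B).
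\]
Let $H_0\subset H^1(B)$ consist of the functions of mean zero. By Poincar\'e's inequality, the holomorphic form $\eps^2\mathfrak t$ is invertible on $H_0$ for small complex $\eps$. For $g\in H^1(B)'$ define $Cg\in H_0$ by $\mathfrak t(Cg,v)=\langle g,v\rangle$ for all $v\in H_0$. Then $C$ is symmetric, holomorphic and $O(\eps^2)$. Put $e=1-C\,\mathfrak t(1,\cdot)=1+O(\eps^2)$. It is $\mathfrak t$-orthogonal to $H_0$.

Testing with $H_0$ gives $u=\alpha e+CS^{-1}f$, and testing with $e$ gives $\alpha\,\mathfrak t(e,1)=\langle S^{-1}e,f\rangle$. We thus take
\[
F=\mathfrak t(e,1),\qquad\varphi=S^{-1}e,\qquad\mathcal T'=S^{-1}CS^{-1}-S^{-1},
\]
with traces understood. Finally, $F=\mathfrak t(1,1)+O(\eps^2)$ and $-\langle\mathcal D1,1\rangle=\langle S^{-1}1,1\rangle+O(\eps^2)$. Since $S=S|_{\eps=0}+\frac{i\eps z}{4\pi}\langle\cdot,1\rangle1+O(\eps^2)$, we obtain \eqref{eq:F}.
\end{proof}

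After decreasing $\eps_1$, the function $F$ has exactly one zero in $|z-\omega|\le\omega/2$. It is simple, holomorphic in $\eps$, and given by
\[
z_*=\omega-\frac{i\eps\,\omega^2}{8\pi}\icap(B)+O(\eps^2).
\]
We write $\varphi_*$ for $\varphi$ at $z=z_*$, and suppress $\eps$ from the notation.

\subsection{The scalar equation}

Put $R_0=4(a+1)$ and $s_0=1/R_0$. Choose a connected open set $W\Subset\Omega^e$ containing $U$ and the shell $\{R_0<|x|<R_0+1\}$. We take $\eps_0\le\eps_1$ so small that $\eps B$ lies in the ball of radius $\frac12\min(1,\operatorname{dist}(W,\Omega))$ about the origin. We also require $\bar\rho_b\eps_0^2<1$ and $\bar k_b\eps_0^2<1$.

By a Neumann series there is $r_0<\omega/2$ such that $T(z)$ is holomorphic and bounded near the disc $|z-\omega|\le r_0$, uniformly over $\mathcal C_M$. Let $\bH(x,t,z):H^{-1/2}(\partial B)\to H^{1/2}(\partial B)$ be the symmetric operator with kernel $H(x+\eps Q_tY,x+\eps Q_tY';z)$. It is uniformly bounded for $x\in W$ and $z$ in this disc.

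\begin{proof}[Proof of Proposition \ref{pr:exist}]
We prove the statement for all $x\in W$. An outgoing solution is the sum of a field $u^i$ radiated from $\overline\Omega$ and a field $u^s$ radiated from $\overline D$. The equation in $\Omega$ says that $u^i=\Phi_z*(Tu^s)$. The equation near $D$ says that $u^s$ is scattered by the bubble under the incident field $u^i$. By Lemma \ref{le:bubble}, with $f=\eps\bH\sigma$, outgoing solutions correspond to pairs $(\alpha,\sigma)$ such that
\[
\sigma=\alpha\varphi+\eps\mathcal T'\bH\sigma,\qquad F\alpha=\eps\langle\varphi,\bH\sigma\rangle .
\]
For small $\eps$ the first equation determines $\sigma$ from $\alpha$. Hence $z$ is a resonance if and only if
\begin{equation}\label{eq:scalar}
F(z)=\eps\big\langle\varphi,\bH(I-\eps\mathcal T'\bH)^{-1}\varphi\big\rangle .
\end{equation}
The right side is holomorphic in $z$ and $O(\eps)$. Rouch\'e's theorem gives exactly one root in the disc, and it is simple. Since $\bH$ is real analytic in $(x,t)$, so is this root.
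\end{proof}

In particular, two Minnaert frequencies that agree on $U\times J$ agree on $W\times\R$. Two that agree on $U\times\{0\}$ agree on $W\times\{0\}$.

\subsection{Continuation to negative distances}

Write $x=R\theta$ with $\theta\in\mathbb S^2$, and put $s=1/R$. For $|\eta|\le a+1$ and $R>R_0$ we have
\begin{equation}\label{eq:E}
\Phi_z(R\theta+\eta)=s\,e^{izR}E(s,\theta,z,\eta),\qquad
E=\frac{e^{iz\ell}}{4\pi(1+s\ell)},\quad\ell=\frac{(1+2s\,\theta\cdot\eta+s^2\eta\cdot\eta)^{1/2}-1}{s}.
\end{equation}
The function $E$ is holomorphic for complex $|s|<s_0$, and $E(0,\theta,z,\eta)=e^{iz\theta\cdot\eta}/(4\pi)$. Define $\mathsf E:H^{-1/2}(\partial B)\to H^1(\Omega)$ and $\tH$ by
\[
(\mathsf E\sigma)(p)=\int_{\partial B}E(s,\theta,z,\eps Q_tY-p)\sigma(Y)\dd S(Y),\qquad\tH=\mathsf E^\top T\mathsf E .
\]
Then $\bH=s^2e^{2izR}\tH$. So \eqref{eq:scalar} is the equation
\begin{equation}\label{eq:free}
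F(z)=\eps w\langle\varphi,\tH\psi\rangle,\qquad\psi:=(I-\eps w\mathcal T'\tH)^{-1}\varphi,
\end{equation}
with $w=s^2e^{2izR}$.

We now let $w$ be an independent variable. Put $v^\sharp=2e^{4\omega(R_0+1)}$ and $w^\sharp=e^2s_0^2v^\sharp$. Let $\eps_0$ be small. By Rouch\'e's theorem, for $|w|\le w^\sharp$ and $|s|<s_0$, equation \eqref{eq:free} has exactly one root $Z(w,s)=Z(w,s;\theta,t)$ in $|z-\omega|<r_0$. It is holomorphic in $(w,s)$, continuous in $(\theta,t)$, and satisfies $|Z-z_*|\le C\eps|w|$. The next proposition shows that the measured frequency determines this whole function.

\begin{proposition}\label{pr:key}
Fix $\theta$ and $t$. If $\Re z_1(R\theta,t)=\Re z_2(R\theta,t)$ for $R_0<R<R_0+1$, then $Z_1(w,s)=Z_2(w,s)$ for all $w$ and $s$.
\end{proposition}

\begin{proof}
For $|v|<v^\sharp$ and $|s|<s_0$ consider the equation
\[
\zeta=s^{-1}\big(Z_j(s^2ve^{2i\zeta},s)-z_*\big),\qquad|\zeta|\le1 .
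\]
Its right side is holomorphic, also at $s=0$, and has modulus at most $C\eps<1/2$. So it has a unique root $\zeta_j(v,s)$. This root is holomorphic, and $\zeta_j(0,s)=0$. If $v=e^{2iz_*R}$ and $z=z_*+s\zeta_j$, then $s^2ve^{2i\zeta_j}=s^2e^{2izR}$. Therefore
\begin{equation}\label{eq:branch}
z_j(R\theta,t)=z_*+R^{-1}\zeta_j(e^{2iz_*R},R^{-1}),\qquad R_0<R<R_0+1 .
\end{equation}

Put $h=s(\zeta_1-\zeta_2)$ and $h^\dagger(v,s)=\overline{h(\bar v,\bar s)}$. The function
\[
G(R)=h(e^{2iz_*R},R^{-1})+h^\dagger(e^{-2i\bar z_*R},R^{-1})
\]
is holomorphic on the open set where $|R|>R_0$ and both exponentials have modulus less than $v^\sharp$. This set contains the annulus $R_0<|R|<R_0+1$. Since $\Im z_*<0$, it also contains the ray $(-\infty,-R_0)$. The union of the annulus and the ray is connected, and $G$ vanishes on $(R_0,R_0+1)$ by \eqref{eq:branch}. Hence
\begin{equation}\label{eq:ray}
\Re h(e^{2iz_*R},R^{-1})=0\qquad\text{for all }R<-R_0 .
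\end{equation}

Suppose that $h\not\equiv0$. Since $h(0,s)=0$, there are $c\ne0$ and integers $l\ge1$, $n\ge0$ such that
\[
h(v,s)=c\,v^ls^n(1+O(s))+O(v^{l+1}).
\]
As $R\to-\infty$, the number $v=e^{2iz_*R}$ decays exponentially. Thus
\[
h(e^{2iz_*R},R^{-1})=c\,R^{-n}e^{2ilz_*R}(1+o(1)).
\]
Because $\Re z_*\ne0$, the argument of this expression keeps turning. This contradicts \eqref{eq:ray}.

So $\zeta_1=\zeta_2=:\zeta$, and $Z_1(w,s)=Z_2(w,s)$ whenever $w=s^2ve^{2i\zeta(v,s)}$. For each $s\ne0$ these values of $w$ fill a neighbourhood of $0$. The identity theorem finishes the proof.
\end{proof}

\section{Proof of Theorem \ref{th:rot}}\label{sec:rot}

For $n\ge0$ even, define
\begin{equation}\label{eq:In}
I_n^\pm(\eps)=\iint\big((Y_1-Y_1')\pm i(Y_2-Y_2')\big)^ne^{i\eps z_*(Y_3+Y_3')}\varphi_*(Y)\varphi_*(Y')\dd S\dd S .
\end{equation}
These functions are holomorphic near $|\eps|\le\eps_1$. At $\eps=0$ they equal $I_n(B)$ and its conjugate, where $I_0(B)=\icap(B)^2$. If $B$ is admissible, each of them therefore has finitely many zeros in $(0,\eps_1]$. We let $\mathcal E$ be the union of these zero sets. The following completeness property is proved in Appendix \ref{app:complete}.

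\begin{proposition}\label{pr:complete}
Let $\eps\in(0,\eps_0)\setminus\mathcal E$. Let $\Sigma$ be a distribution supported in $\overline{B_a}\times\overline{B_a}$, and suppose that
\begin{equation}\label{eq:rep}
\delta(y,y')=\langle\Sigma,\Phi_{z_*}(y-\cdot)\otimes\Phi_{z_*}(y'-\cdot)\rangle,\qquad|y|,|y'|>a,
\end{equation}
is symmetric in $(y,y')$. If
\begin{equation}\label{eq:lin}
\iint\delta(x+\eps Q_tY,x+\eps Q_tY')\varphi_*(Y)\varphi_*(Y')\dd S\dd S=0
\end{equation}
for all $(x,t)$ in a nonempty open subset of $\{|x|>R_0\}\times\R$, then $\delta=0$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:rot}]
\emph{Parts (a) and (b).} By Proposition \ref{pr:key}, $Z_1=Z_2=:Z$ for all $\theta$ and $t$. Green's formula on $\partial B_a$, applied in both variables, writes $H_j(\cdot,\cdot;z)$ in the form \eqref{eq:rep} with $z$ in place of $z_*$. The distribution is built from the Cauchy data of $H_j$ and is holomorphic in $z$ near $z_*$.

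Suppose first that $Z\equiv z_*$. The left side of \eqref{eq:free} then vanishes. Dividing by $w$ and letting $w\to0$ gives \eqref{eq:lin} for $\delta=H_j(\cdot,\cdot;z_*)$. So $H_1=H_2=0$ at $z=z_*$, first outside $B_a$ and then in $\Omega^e$ by analyticity. Moreover, by \eqref{eq:branch} and analyticity, $z_1\equiv z_*$ on $W\times\R$. Thus (a) holds, and the hypothesis of (b) fails.

Suppose next that $Z\not\equiv z_*$. Then $w\mapsto Z$ is nonconstant for all $(s,\theta,t)$ in some nonempty open subset of $(0,s_0)\times\mathbb S^2\times\R$. Subtract the two equations \eqref{eq:free} at their common root. Since $\mathcal T'$ and $\tH_j$ are symmetric, the resolvent identity gives
\begin{equation}\label{eq:diff}
\big\langle\psi_1,(\tH_1-\tH_2)\psi_2\big\rangle=0\qquad\text{at }z=Z(w,s),\ w\ne0 .
\end{equation}
Assume that $H_1\not\equiv H_2$. Then
\[
H_1-H_2=(z-z_*)^l\big(\delta+O(z-z_*)\big)
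\]
with $l\ge0$ and a symmetric $\delta\not\equiv0$. Dividing Green's formula by $(z-z_*)^l$ shows that $\delta$ has the form \eqref{eq:rep}. Now divide \eqref{eq:diff} by $(Z-z_*)^l$, which is nonzero for small $w\ne0$, and let $w\to0$. Then $Z\to z_*$ and $\psi_j\to\varphi_*$. We obtain \eqref{eq:lin} on an open set of $(x,t)$. Proposition \ref{pr:complete} gives $\delta=0$, a contradiction. Hence $H_1\equiv H_2$, which proves (a) and (b).

\emph{Part (c).} Put $\gamma_j=\rho_j^{-1}$. At $z=z_*$, the substitution $v=\gamma_j^{1/2}u$ turns \eqref{eq:pde} into
\[
L_jv:=(-\Delta-z_*^2+q_j)v=0,\qquad q_j=\gamma_j^{-1/2}\Delta\gamma_j^{1/2}+z_*^2(1-\rho_j/k_j).
\]
Let $G_j$ be the outgoing Green function of $L_j$. By (a) and the resolvent identity,
\[
\int(q_1-q_2)\,G_1(\cdot,y)\,G_2(\cdot,y')=0,\qquad|y|,|y'|>a .
\]
Every solution $v\in H^2(B_a)$ of $L_jv=0$ is an $L^2(B_a)$-limit of linear combinations of these $G_j(\cdot,y)$. Indeed, if $f\in L^2(B_a)$ annihilates them all, then $G_jf\in H_0^2(B_a)$, and $\int fv=\int(L_jG_jf)v=0$.

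For bounded complex potentials in a ball of $\R^3$, products $v_1v_2$ of such solutions span a dense subspace of $L^1$; see \cite{SU,NSU}. Hence $q_1=q_2$. Since $z_*^2\notin\R$, we get $\rho_1/k_1=\rho_2/k_2$ and $\gamma_1^{-1/2}\Delta\gamma_1^{1/2}=\gamma_2^{-1/2}\Delta\gamma_2^{1/2}$. The latter means that $\nabla\cdot(\gamma_1\nabla(\gamma_2/\gamma_1)^{1/2})=0$. As $\gamma_2/\gamma_1=1$ in $\Omega^e$, the two media coincide.

\emph{Part (d).} By (b), the static Green functions agree on $\partial B_a\times\partial B_a$. Each is the kernel of the inverse of the difference of the interior and exterior Dirichlet-to-Neumann maps. So the conductivities $\rho_j^{-1}$ have the same Dirichlet-to-Neumann map in $B_a$.

If one density is identically $1$, so is the other, by strict monotonicity of the energy for linear boundary data. Then (c) applies. Otherwise we use Isakov's theorem \cite{Isakov}: the Dirichlet-to-Neumann map determines a conductivity $1+c\mathbf 1_{\Omega'}$, where $c\ne0$ is constant and $\Omega'\Subset B_a$ is a Lipschitz domain with connected exterior. Hence $\Omega_1=\Omega_2$ and $\rho_1=\rho_2$. Then $T_1(0)=T_2(0)$, and \eqref{eq:low} gives $k_1=k_2$.
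\end{proof}

\section{Proof of Theorem \ref{th:trans}}\label{sec:trans}

We need two lemmas. The first describes the reflection by the bubble at small imaginary frequencies. Let $D=R\theta+\eps B$, with $\eps$ fixed. Let $T_D$ be the operator \eqref{eq:T} for the bubble alone, with $D$ in place of $\Omega$. For $0\le\kappa\le1$ put
\[
\mathfrak b_\kappa(u,u')=-\langle T_D(i\kappa)u,u'\rangle,\qquad X_p=\Phi_{i\kappa}(\cdot-p)|_D,\qquad P(p,p')=\mathfrak b_\kappa(X_p,X_{p'}).
\]

\begin{lemma}\label{le:P}
\begin{enumerate}[(a)]
\item For large $R$ we have $P(0,0)>0$ and $P(p,p')=P(0,0)\big(1+O(\kappa+R^{-1})\big)$, uniformly in $p,p'\in\Omega$.
\item Let $\kappa=0$. For large $R$, the kernel $P$ extends holomorphically in $p$ to the complex ball $|p|<R/4$. There is a real positive definite matrix $\mathsf M$, independent of $\theta$, such that
\[
16\pi^2R^4P(R\xi,p')\longrightarrow\frac{(\theta-\xi)\cdot\mathsf M\theta}{\big((\theta-\xi)\cdot(\theta-\xi)\big)^{3/2}}\qquad(R\to\infty),
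\]
uniformly for complex $|\xi|<1/4$ and $p'\in\Omega$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\|u\|_\kappa^2=\int_D(|\nabla u|^2+\kappa^2|u|^2)$, and let $V_D$ be the operator $V(i\kappa)$ of the bubble. The density and the bulk modulus of the bubble are less than $1$, so $\langle V_Du,u\rangle$ is comparable to $\|u\|_\kappa^2$ for real $u$. For such $u$,
\[
\mathfrak b_\kappa(u,u)=\min_v\Big(\langle V_D(u+v),u+v\rangle+\int_{\R^3}(|\nabla v|^2+\kappa^2v^2)\Big),
\]
because the minimizer is the scattered field. Hence $c\|u\|_\kappa^2\le\mathfrak b_\kappa(u,u)\le C\|u\|_\kappa^2$, uniformly in $\kappa$, $R$ and $\theta$.

Differentiating $\Phi_{i\kappa}$ gives
\[
\|X_0\|_\kappa\ge c\,(\kappa+R^{-1})R^{-1}e^{-\kappa R},\qquad\|X_p-X_0\|_\kappa\le C(\kappa+R^{-1})^2R^{-1}e^{-\kappa R}\quad(|p|\le a).
\]
This proves (a). For $\kappa=0$ we have, uniformly on $D$,
\[
-4\pi R^2\,\nabla X_{R\xi}=\frac{\theta-\xi}{\big((\theta-\xi)\cdot(\theta-\xi)\big)^{3/2}}+O(R^{-1}).
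\]
Since $|\mathfrak b_0(u,u')|\le C\|\nabla u\|_{L^2}\|\nabla u'\|_{L^2}$, part (b) follows with $\mathsf M_{jl}=\mathfrak b_0(y_j,y_l)$.
\end{proof}

\begin{lemma}\label{le:poly}
Let $\mathsf M$ be real and positive definite, and let $\chi$ be a real homogeneous polynomial on $\R^3$. Suppose that
\[
\chi(\partial_X)\big[(n\cdot X)^2|X|^{-6}\big]=0\qquad\text{at }X=\theta,\ n=\mathsf M\theta,
\]
for all $\theta$ in a nonempty open subset of $\mathbb S^2$. Then $\chi=0$.
\end{lemma}

\begin{proof}
Assume that $\chi\ne0$ has degree $N$. The rational function $f=\chi(\partial)|X|^{-2}$ is homogeneous of degree $-d$, where $d=N+2$. It is not zero. Otherwise the distribution $\chi(\partial)|X|^{-2}$ would be supported at the origin. Its Fourier transform, a nonzero multiple of $\chi(\xi)/|\xi|$, would then be a polynomial, which is impossible.

We have $8(n\cdot X)^2|X|^{-6}=\big((n\cdot\partial)^2+|n|^2\Delta\big)|X|^{-2}$. By homogeneity and analyticity the hypothesis gives
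\begin{equation}\label{eq:ell}
\mathsf MX\cdot(\nabla^2f)\,\mathsf MX+|\mathsf MX|^2\Delta f=0\qquad\text{in }\R^3\setminus\{0\}.
\end{equation}
If $\mathsf M$ is scalar, \eqref{eq:ell} reads $-\Delta_{\mathbb S^2}f=2d^2f$. On the sphere, however, $f$ is a polynomial of degree at most $N$, and $N(N+1)<2d^2$. So $f=0$, a contradiction.

If $\mathsf M$ is not scalar, write $f=g|X|^{-2j}$ with $j\ge1$ and a polynomial $g$ not divisible by $|X|^2$. Multiply \eqref{eq:ell} by $|X|^{2j+4}$ and reduce modulo $|X|^2$. Only the term $4j(j+1)(X\cdot\mathsf MX)^2g$ survives. The polynomial $|X|^2$ is irreducible, so it divides $X\cdot\mathsf MX$. Then $\mathsf M$ is scalar, again a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:trans}]
Put $t=0$, and fix $\theta$ in the nonempty open set where $A_1(\theta,z_*)\ne0$. By Proposition \ref{pr:key}, $Z_1=Z_2=:Z$.

\emph{Step 1: a common eigenvalue.} Put $\mathcal T=F^{-1}\varphi\otimes\varphi+\mathcal T'$ and
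\[
K_j(s,z)=\eps\,\mathsf E\,\mathcal T\,\mathsf E^\top T_j:H^1(\Omega)\to H^1(\Omega).
\]
These compact operators are holomorphic in $|s|<s_0$ and meromorphic in $|z|<2\omega$. If $w\ne0$ and $z=Z(w,s)\ne z_*$, then \eqref{eq:free} gives $\psi_j=\eps w\mathcal T\tH_j\psi_j$. So $1/w$ is an eigenvalue of both $K_1(s,z)$ and $K_2(s,z)$.

The operator $K_j(0,z)$ has rank at most one, and its trace is $b(z)A_j(\theta,z)$, where
\[
b(z)=\frac{\eps}{16\pi^2}\langle\mathcal Te^{i\eps z\theta\cdot Y},e^{i\eps z\theta\cdot Y}\rangle .
\]
Differentiating \eqref{eq:free} gives
\[
\partial_wZ(0,0)=\frac{\eps\,\langle\varphi_*,e^{i\eps z_*\theta\cdot Y}\rangle^2A_1(\theta,z_*)}{16\pi^2F'(z_*)} .
\]
This is nonzero, since the pairing is $\icap(B)+O(\eps)$. Choose a small $w_0\ne0$ with $\partial_wZ(w_0,0)\ne0$ and $z_0:=Z(w_0,0)\ne z_*$. Then $b(z_0)A_j(\theta,z_0)=1/w_0$ for $j=1,2$. In particular, neither function $bA_j$ vanishes identically.

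Let $\mathbb D$ be the disc $|z|<2\omega$ with the poles of $\mathcal T,T_1,T_2$ and the zeros of $bA_1,bA_2$ removed. It is connected and contains $z_0$. For $z\in\mathbb D$ and small $s$, the operator $K_j(s,z)$ has a simple eigenvalue $\lambda_j(s,z)$ near $b(z)A_j(\theta,z)$, and the rest of its spectrum is near $0$. The function $\lambda_j$ is holomorphic in a neighbourhood of $\{0\}\times\mathbb D$.

For $(w,s)$ near $(w_0,0)$ we have $\lambda_j(s,Z(w,s))=1/w$. The points $(s,Z(w,s))$ fill a neighbourhood of $(0,z_0)$. So the Taylor coefficients in $s$ of $\lambda_1$ and $\lambda_2$ agree near $z_0$, and hence on $\mathbb D$. Thus
\begin{equation}\label{eq:lam}
\lambda_1(s,z)=\lambda_2(s,z)\qquad\text{for each }z\in\mathbb D\text{ and all small }s .
\end{equation}
Taking $s=0$ gives $A_1(\theta,\cdot)=A_2(\theta,\cdot)$. Part (a) follows by analyticity in $\theta$.

\emph{Step 2: passage to zero frequency.} Now let $\rho_1=\rho_2=1$ and $m_j=k_j^{-1}-1$. By (a) and \eqref{eq:low},
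\[
\bar m:=\int_\Omega m_1=\int_\Omega m_2\ne0 .
\]
Take $z=i\kappa$ with small $\kappa>0$, so that $z\in\mathbb D$, and take $s=1/R>0$. By Lemma \ref{le:bubble}, the kernel of $s^2e^{-2\kappa R}\eps\,\mathsf E\mathcal T\mathsf E^\top$ is the regular part of the Green function of the bubble alone. So it equals $-P$. Also $T_j=-\kappa^2m_j(I+\kappa^2\mathcal Nm_j)^{-1}$. Therefore
\[
s^2e^{-2\kappa R}K_j=\kappa^2\mathcal L_j,\qquad\mathcal L_j(R,\kappa):=P\,m_j(I+\kappa^2\mathcal Nm_j)^{-1}.
\]
We regard $\mathcal L_j$ as an operator on $L^2(\Omega)$, which does not change its nonzero eigenvalues. It is real analytic in $R$, and continuous in $\kappa$ up to $\kappa=0$.

By Lemma \ref{le:P}(a), the operator $\mathcal L_j/P(0,0)$ differs by $O(\kappa+R^{-1})$ in norm from $u\mapsto(\int m_ju)\,1$. The latter has the simple eigenvalue $\bar m\ne0$, with eigenfunction $1$. Hence there are $\kappa_1,R_1>0$ such that, for $0\le\kappa<\kappa_1$ and $R>R_1$, the operator $\mathcal L_j$ has a simple eigenvalue $\Lambda_j(R,\kappa)\ne0$ of strictly largest modulus. It is analytic in $R$ and continuous in $\kappa$.

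For fixed small $\kappa>0$ and large $R$, this eigenvalue is $\kappa^{-2}s^2e^{-2\kappa R}\lambda_j(s,i\kappa)$. By \eqref{eq:lam} and analyticity, $\Lambda_1(R,\kappa)=\Lambda_2(R,\kappa)$ for all $R>R_1$. Letting $\kappa\to0$, we get
\[
\Lambda_1(R,0)=\Lambda_2(R,0)=:\Lambda,\qquad R>R_1 .
\]

\emph{Step 3: moments.} Put $\kappa=0$. Let $u_j$ be the eigenfunction with $Pm_ju_j=\Lambda u_j$ and $\int m_ju_j=\bar m$. Then $u_j\to1$ in $L^2(\Omega)$ as $R\to\infty$. Since $P$ is symmetric,
\[
\Lambda\int m_2u_1u_2=\langle m_2u_2,Pm_1u_1\rangle=\Lambda\int m_1u_1u_2 ,
\]
and so
\begin{equation}\label{eq:orth}
\int_\Omega(m_1-m_2)u_1u_2=0 .
\end{equation}
The formula $\Lambda u_j=Pm_ju_j$ extends $u_j$ holomorphically to $|p|<R/4$. By Lemma \ref{le:P}(b), the functions
\[
\Psi_R(\xi)=(16\pi^2R^4\Lambda/\bar m)^2\,u_1(R\xi)\,u_2(R\xi)
\]
converge uniformly on the complex ball $|\xi|<1/4$. For real $\xi$ the limit is
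\[
\Psi(\xi)=\big(\mathsf M\theta\cdot(\theta-\xi)\big)^2|\theta-\xi|^{-6}.
\]

Suppose that $m_1\ne m_2$. By the Weierstrass approximation theorem, $m_1-m_2$ has a nonzero polynomial moment. Let $N$ be the least degree of such a moment. Then
\[
\chi(X)=\int_\Omega(m_1-m_2)(p)\,(p\cdot X)^N\dd p
\]
is a nonzero polynomial, independent of $\theta$. Equation \eqref{eq:orth} says that $\int(m_1-m_2)(p)\Psi_R(p/R)\dd p=0$. Expand $\Psi_R$ at $0$, multiply by $R^N$ and let $R\to\infty$. The terms of degree less than $N$ integrate to zero, and Cauchy's estimates control those of degree greater than $N$. We obtain $(\chi(\partial)\Psi)(0)=0$.

This holds for every $\theta$ in an open set. Lemma \ref{le:poly} gives $\chi=0$, a contradiction. Hence $m_1=m_2$.
\end{proof}

\begin{appendices}

\section{Admissible shapes}\label{app:shape}

\begin{proof}[Proof of Proposition \ref{pr:shape}]
(a) Since $I_n$ is invariant under translations, let $B=\{Y:Y\cdot\mathsf A^{-1}Y<1\}$ with $\mathsf A$ positive definite. The normalized equilibrium measure of $B$ is the image of the uniform probability measure on $\mathbb S^2$ under $\mathsf A^{1/2}$; see \cite[Chapter VII]{Kellogg}. Put $\eta=(1,i,0)$. The odd moments of $\eta\cdot Y$ vanish, and the moment of order $2j$ is $(\eta\cdot\mathsf A\eta)^j/(2j+1)$. By the binomial theorem, $I_n(B)$ is a positive multiple of $(\eta\cdot\mathsf A\eta)^{n/2}$. Finally, $\eta\cdot\mathsf A\eta=\mathsf A_{11}-\mathsf A_{22}+2i\mathsf A_{12}$ vanishes exactly when the projection is a disc.

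(b) Put $B^\lambda=\operatorname{diag}(\lambda,1,1)B$. Pulled back to the exterior of $B$, the capacitary problem has the coefficient matrix $\operatorname{diag}(\lambda^{-1},\lambda,\lambda)$. So $I_n(B^\lambda)$ is real analytic in $\lambda>0$. It suffices to show that it is not identically zero.

Let $\nu_\lambda$ be the normalized equilibrium measure of $B^\lambda$. As $\lambda\to\infty$,
\[
\frac{I_n(B^\lambda)}{\lambda^n\icap(B^\lambda)^2}=\iint\Big(\frac{Y_1-Y_1'}{\lambda}\Big)^n\dd\nu_\lambda\dd\nu_\lambda+O(\lambda^{-1}).
\]
Suppose that the left side vanishes identically, and fix $\tau>0$. For large $\lambda$, the measure $\nu_\lambda$ then gives mass at least $1/2$ to a slab $|Y_1-c_\lambda|\le\tau\lambda$. The part of $\overline{B^\lambda}$ in this slab lies in a spheroid $\mathcal S$ with semi-axes $2\tau\lambda,C,C$. Comparing Newtonian energies gives $\icap(B^\lambda)\le4\icap(\mathcal S)$.

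On the other hand, $B^\lambda$ contains a spheroid with semi-axes $r\lambda,r,r$, where $r>0$ depends only on $B$. A spheroid with one semi-axis $L\to\infty$ and the other two fixed has capacitance $(4\pi+o(1))L/\log L$. Hence $r\le8\tau$, which is false for small $\tau$.
\end{proof}

\section{Proof of Proposition \ref{pr:complete}}\label{app:complete}

We may replace $\Sigma$ by its symmetric part. The left side of \eqref{eq:lin} is real analytic, so it vanishes for all $|x|>R_0$ and all $t$.

\emph{Step 1: rotation of the frequency.} Put $\kappa=|z_*|$ and $c=i\kappa/z_*$, so that $|c|=1$. By \eqref{eq:E}, the left side of \eqref{eq:lin} is $s^2e^{2iz_*/s}$ times a holomorphic function of $|s|<s_0$. That function vanishes identically. We evaluate it at $s=1/(c|x|)$ and $\theta=x/|x|$, where
\[
s\,e^{iz_*/s}E(s,\theta,z_*,\eta)=c^{-1}\Phi_{i\kappa}(x+\eta/c).
\]
Here $\Phi_{i\kappa}$ is continued holomorphically from the real point $x$.

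For $q\in\R^2$ put $\beta(q)=(\kappa^2+|q|^2)^{1/2}$ and $\xi(q)=c^{-1}(q,i\beta(q))$. Write $x=(x_\parallel,x_3)$. Weyl's plane-wave representation gives, for $x_3>R_0$,
\begin{equation}\label{eq:weyl}
\Phi_{i\kappa}(x+\eta/c)=\frac1{8\pi^2}\int_{\R^2}e^{iq\cdot x_\parallel-\beta(q)x_3}\,e^{i\xi(q)\cdot\eta}\,\frac{\dd q}{\beta(q)} .
\end{equation}
Indeed, this is the classical formula when $\eta/c$ is real, and both sides are holomorphic in $\eta$ near the complex ball $|\eta|\le a+1$. Define
\[
\widehat\Sigma(q,q')=\langle\Sigma,e^{-i\xi(q)\cdot p}e^{-i\xi(q')\cdot p'}\rangle,\qquad f(q)=\int_{\partial B}e^{i\eps\xi(q)\cdot Y}\varphi_*(Y)\dd S(Y).
\]
These functions are real analytic. They and their derivatives grow at most exponentially, with a fixed exponent. For large $x_3$ we obtain
\[
\iint e^{i(q+q')\cdot x_\parallel-(\beta(q)+\beta(q'))x_3}\,\widehat\Sigma(q,q')\,f(Q_{-t}q)\,f(Q_{-t}q')\,\frac{\dd q\dd q'}{\beta(q)\beta(q')}=0 .
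\]
Substitute $q=h/2+d$ and $q'=h/2-d$. By Fourier inversion in $x_\parallel$, the integral over $d$ vanishes for every $h\in\R^2$.

\emph{Step 2: reduction to circles.} Put $g(h,d)=\widehat\Sigma(h/2+d,h/2-d)$. This function is even in $d$, because $\Sigma$ is symmetric. Suppose that $g\not\equiv0$. By analyticity there is a multi-index $\alpha$ of least length such that $g_\alpha:=\partial_h^\alpha g(0,\cdot)\not\equiv0$. Apply $\partial_h^\alpha$ at $h=0$ to the integral over $d$. Only the term in which all derivatives fall on $g$ remains. With $\Pi(d)=f(d)f(-d)$ we get
\[
\int_{\R^2}g_\alpha(d)\,\Pi(Q_{-t}d)\,e^{-2\beta(d)x_3}\frac{\dd d}{\beta(d)^2}=0
\]
for all $t$ and all large $x_3$. In polar coordinates $d=(r\cos\vartheta,r\sin\vartheta)$, uniqueness for the Laplace transform gives
\[
\int_0^{2\pi}g_\alpha(r,\vartheta)\,\Pi(r,\vartheta-t)\dd\vartheta=0\qquad\text{for all }r>0\text{ and }t\in\R .
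\]
So the angular Fourier coefficients satisfy
\begin{equation}\label{eq:four}
g_{\alpha,-n}(r)\,\Pi_n(r)=0\qquad\text{for all }n\in\mathbb Z\text{ and }r>0 .
\end{equation}

\emph{Step 3: the even coefficients of $\Pi$.} Near $0\in\C^2$, expand $\Pi=\sum\pi_{jl}(d_1+id_2)^j(d_1-id_2)^l$. For $n\ge0$,
\[
\Pi_n(r)=\pi_{n0}r^n+O(r^{n+2}),\qquad\Pi_{-n}(r)=\pi_{0n}r^n+O(r^{n+2}).
\]
On the complex lines $d=\frac\tau2(1,\mp i)$ we have $d\cdot d=0$, and hence $\xi(d)=(d/c,z_*)$. Comparing with \eqref{eq:In}, we find for even $n$ that
\[
\pi_{n0}=\frac1{n!}\Big(\frac{i\eps}{2c}\Big)^nI_n^-(\eps),\qquad\pi_{0n}=\frac1{n!}\Big(\frac{i\eps}{2c}\Big)^nI_n^+(\eps).
\]
These numbers are nonzero, because $\eps\notin\mathcal E$. So for every even $n\in\mathbb Z$ the real analytic function $\Pi_n$ has only isolated zeros. By \eqref{eq:four}, the even Fourier coefficients of $g_\alpha$ vanish. The odd ones vanish because $g_\alpha$ is even. This contradicts the choice of $\alpha$, and therefore $\widehat\Sigma\equiv0$.

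\emph{Step 4: conclusion.} By \eqref{eq:E}, $\delta(R\theta,R'\theta')$ is a nonzero factor times
\[
\langle\Sigma,E(s,\theta,z_*,-p)\,E(s',\theta',z_*,-p')\rangle,\qquad s=1/R,\quad s'=1/R' .
\]
Let $\theta_3,\theta_3'>0$. By \eqref{eq:weyl} and Step 3, this holomorphic function of $(s,s')$ vanishes whenever $cs$ and $cs'$ are small and positive. So it vanishes identically. Thus $\delta$ vanishes on an open set, and hence everywhere by analyticity.\qed

\end{appendices}

\begin{thebibliography}{99}\small

\bibitem{ACY} H. Ammari, D. S. Choi and S. Yu, A mathematical and numerical framework for near-field optics, arXiv:1803.01155.

\bibitem{AFGLZ} H. Ammari, B. Fitzpatrick, D. Gontier, H. Lee and H. Zhang, Minnaert resonances for acoustic waves in bubbly media, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 35 (2018), 1975--1998.

\bibitem{ARYZ} H. Ammari, M. Ruiz, S. Yu and H. Zhang, Reconstructing fine details of small objects by using plasmonic spectroscopic data, Parts I and II, arXiv:1704.04870 and arXiv:1712.02639.

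\bibitem{AS} Anjana E. J. and M. Sini, The Calder\'on problem with randomly distributed resonant droplets, arXiv:2611.15196.

\bibitem{Bouchet} D. Bouchet, O. Stephan, B. Dollet, P. Marmottant and E. Bossy, Near-field acoustic imaging with a caged bubble, \emph{Nat. Commun.} 15 (2024), doi:10.1038/s41467-024-54693-1.

\bibitem{DGS} A. Dabrowski, A. Ghandriche and M. Sini, Mathematical analysis of the acoustic imaging modality using bubbles as contrast agents at nearly resonating frequencies, \emph{Inverse Probl. Imaging} 15 (2021), 555--597.

\bibitem{DLS} H. Diao, L. Li and M. Sini, Interface-shifted Minnaert resonances, arXiv:2609.37423.

\bibitem{DZ} S. Dyatlov and M. Zworski, \emph{Mathematical Theory of Scattering Resonances}, Amer. Math. Soc., 2019.

\bibitem{FA} F. Feppon and H. Ammari, Subwavelength resonant acoustic scattering in fast time-modulated media, \emph{J. Math. Pures Appl.} 187 (2024).

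\bibitem{Isakov} V. Isakov, On uniqueness of recovery of a discontinuous conductivity coefficient, \emph{Comm. Pure Appl. Math.} 41 (1988), 865--877.

\bibitem{Kellogg} O. D. Kellogg, \emph{Foundations of Potential Theory}, Springer, 1929.

\bibitem{Lav} M. M. Lavrentiev, On an inverse problem for the wave equation, \emph{Dokl. Akad. Nauk SSSR} 157 (1964), 520--521.

\bibitem{LS} L. Li and M. Sini, Uniform resolvent estimates for subwavelength resonators: the Minnaert bubble case, \emph{SIAM J. Math. Anal.} (2026).

\bibitem{MPS} A. Mantile, A. Posilicano and M. Sini, On the origin of Minnaert resonances, \emph{J. Math. Pures Appl.} 165 (2022), 106--147.

\bibitem{Minnaert} M. Minnaert, On musical air-bubbles and the sounds of running water, \emph{Philos. Mag.} 16 (1933), 235--248.

\bibitem{NSU} A. Nachman, J. Sylvester and G. Uhlmann, An $n$-dimensional Borg--Levinson theorem, \emph{Comm. Math. Phys.} 115 (1988), 595--605.

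\bibitem{RU} Rakesh and G. Uhlmann, The point source inverse back-scattering problem, arXiv:1403.1766.

\bibitem{SS} S. Senapati and M. Sini, Minnaert frequency and simultaneous reconstruction of the density, bulk and source in the time-domain wave equation, arXiv:2311.08114.

\bibitem{SU} J. Sylvester and G. Uhlmann, A global uniqueness theorem for an inverse boundary value problem, \emph{Ann. of Math.} 125 (1987), 153--169.

\bibitem{Wilcox} C. H. Wilcox, A generalization of theorems of Rellich and Atkinson, \emph{Proc. Amer. Math. Soc.} 7 (1956), 271--276.

\end{thebibliography}

\end{document}
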